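\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Cp}{\mathbf{C}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\hH}{\mathbb{H}}
\newcommand{\hA}{\mathbb{A}}
\newcommand{\hV}{\mathbb{V}}
\newcommand{\hU}{\mathbb{U}}
\newcommand{\hf}{\mathbf{f}}
\newcommand{\hg}{\mathbf{g}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\ha}{\mathbf{a}}
\newcommand{\hy}{\mathbf{y}}
\newcommand{\hG}{\mathbf{G}}
\newcommand{\htf}{\breve{\mathbf{f}}}
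\newcommand{\htg}{\breve{\mathbf{g}}}
\newcommand{\hth}{\breve{\mathbf{h}}}
\newcommand{\hkappa}{\boldsymbol{\kappa}}
\newcommand{\hgamma}{\boldsymbol{\gamma}}
\newcommand{\Lp}{\mathscr{L}_p}
\newcommand{\Lfgh}{\Lambda_{\hf\hg\hh}}
\newcommand{\HIw}{H^1_{\mathrm{Iw}}}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\newcommand{\dm}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Tate}{Tate}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Diagonal cycles on the Tate curve]
{Diagonal cycles on the Tate curve and the triple product reciprocity law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of the reciprocity law of Darmon and Rotger, which
recovers the three-variable triple product $p$-adic $L$-function from a
$\Lambda$-adic family of diagonal cycles. On the Tate curve the classes of these
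cycles become explicit Steinberg symbols, and a logarithmic derivative yields
their Coleman power series. The argument stays in weight two and uses no
$p$-adic Gross--Zagier formula.

\medskip\noindent
{\bf\em R\'esum\'e}. ---
On donne une preuve courte de la loi de r\'eciprocit\'e de Darmon et Rotger.
Sur la courbe de Tate, les classes des cycles diagonaux deviennent des symboles
de Steinberg explicites, dont la d\'eriv\'ee logarithmique fournit les s\'eries
de Coleman cherch\'ees.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The goal of this note is to prove anew the main theorem of
\cite[Theorem 5.1]{DR22}. To a triple $(\hf,\hg,\hh)$ of Hida families, Darmon
and Rotger attach a three-variable cohomology class $\hkappa(\hf,\hg,\hh)$, built
from cycles on the cubes of the modular curves $X_1(Mp^r)$. Their theorem says
that Perrin-Riou's regulator carries a component of this class at $p$ to the
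triple product $p$-adic $L$-function:
\[
\big\langle \cL(\hkappa_p^f(\hf,\hg,\hh)^-),\
\eta_{\htf}\otimes\omega_{\htg}\otimes\omega_{\hth}\big\rangle
=\Lp^f(\htf,\htg,\hth).
\]

The proof rests on a single computation. The basic cycle classifies triples of
points of order $p^r$ on an elliptic curve with $P_1+P_2+P_3=0$ and Weil pairing
$\dm{P_1,P_2}=\zeta$. On the Tate curve, once $P_1=\zeta$ is fixed, the other two
points are $(\zeta t)^{-1}$ and $t$, where $t^{p^r}=q$. An ordinary cohomology
class becomes there the Kummer class of a power series $u$, whose logarithmic
derivative is the $q$-expansion of a cusp form. The cycle, contracted with
classes attached to $g$ and $h$, thus gives the norm of a symbol
$\{u_g(\zeta t),u_h(t)\}$, and
\[
\dlog u_g(\zeta t)\wedge \dlog u_h(t)=g(\zeta t)\,h(t)\,\dlog\zeta\wedge\dlog t .
\]
As $\zeta$ varies, this identifies the logarithmic derivative of the Coleman
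series of the class with the ordinary projection of $g(Yq)h(q)$. That is also the
Amice transform of the measure which defines $\Lp^f$.

Section \ref{sec:back} collects the results that we quote, and \S\ref{sec:GKC}
constructs the class. The computation above is carried out at finite level in
\S\ref{sec:tate}. In \S\ref{sec:rec} we pass to the limit. One argument there
shows both that the class satisfies the balanced local condition (Corollary
\ref{cor:bal}) and that the reciprocity law holds (Theorem \ref{thm:main}).

The proofs in \cite{DR22} and \cite{BSV22} proceed by specialising at balanced
crystalline points. This requires a geometric description of the specialisations
in higher weight, an Euler factor computation at $p$, the crystallinity of
Abel--Jacobi classes, and the $p$-adic Gross--Zagier formula of \cite{DR14},
which was proved with finite polynomial cohomology. Huang, Kazi and Marannino
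\cite{HKM26} have simplified the proof of that formula through a pullback
construction and a calculation with filtered $\varphi$-modules. None of these
four steps occurs below. Besides the theorems of Hida, Ohta and Coleman that are
needed to state the result, we use the Merkurjev--Suslin theorem and Sen's bound
on ramification. No statement of \cite{DR22} is assumed. Its description of the
crystalline specialisations \cite[Theorem 4.1]{DR22} is not needed, and is not
reproved.

The use of $\dlog$ on $K_2$ and of $q$-expansions goes back to the work of Kato
\cite{Ka99}, Fukaya \cite{Fu03} and Fukaya--Kato \cite{FK24} on Beilinson
elements, where the entries of the symbols are Siegel units. Burungale and
Sangiovanni Vincentelli \cite{BuSV26}, following Colmez, have recently computed
the dual exponential of the product of an Eisenstein class and a theta class by
restricting $\mathbf B_{\rm dR}^+$-valued cocycles to a disc around a cusp. These
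are the closest precedents known to us. What is different here is that the two
classes being multiplied are arbitrary ordinary classes, which are neither
classes of modular units nor Galois eigenvectors. We use them modulo $p^r$, over
the field where they become rational, and Sen's bound shows that little is lost
in doing so. The idea of fixing two of the forms in weight two appears in
\cite{DR17}, and that of reading the diagonal class as a product of two classes
in \cite{HKM26}.

\section{Background}\label{sec:back}

\subsection{Basic notations}
Throughout, $p$ is an odd prime, $M\ge1$ is prime to $p$, and the levels $r,s$
are at least $2$. Fix an embedding $\bar\Q\subset\Cp$, a primitive $M$-th root
of unity $\zeta_M$, and primitive $p^r$-th roots of unity with
$\zeta_{r+1}^p=\zeta_r$. Write $\varepsilon$ for the cyclotomic character, and
\[
\Gamma=\Z_p^\times,\qquad \Gamma_r=(\Z/p^r\Z)^\times,\qquad
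\Lambda=\Z_p[[\Gamma]].
\]
Let $W=W(\bar{\mathbf F}_p)$, $K=W[1/p]$ and $K_r=K(\zeta_r)$. Then $G_K$ is the
inertia group of $\Q_p$, and finite extensions of $K$ have cohomological
dimension one. The Frobenius $\varphi$ of $W$ is extended to $W[\zeta_r]$ and to
power series by fixing $\zeta_r$ and the variables. On power series in $q$, set
\[
U\Big(\sum c_nq^n\Big)=\sum c_{pn}q^n,\qquad \partial u=\frac qu\frac{du}{dq}.
\]
Hida's projector $e=\lim U^{j!}$ converges on $p$-adic modular forms.

\subsection{Hida families and $\Lambda$-adic Galois representations}
The curve $X_r=X_1(Mp^r)$ classifies elliptic curves $E$ with a point $P$ of
order $p^r$ and a point $P_M$ of order $M$. The latter is usually omitted from
the notation. Put $\dm a(E,P)=(E,aP)$, and let $\varpi:X_{r+1}\to X_r$ send
$(E,P)$ to $(E,pP)$. The Hecke operator $U$ sums over the pairs $(E/C,P)$, where
$C\not\subset\Z P$ has order $p$. Its adjoint is $U^*$. They commute with
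$\varpi^*$ and $\varpi_*$ respectively.

By the Hochschild--Serre spectral sequence, $U$ and $U^*$ satisfy monic
polynomials over $\Z_p$ on the \'etale cohomology of $X_r$ over any field of
characteristic $0$. They therefore give idempotents $e$ and $e^*$. These kill
$H^0(\bar X_r)$ and $H^2(\bar X_r)$, where $U$ and $U^*$ act by $p$. Set
\[
T_r=eH^1(\bar X_r,\Z_p(1)),\qquad T_r^*=e^*H^1(\bar X_r,\Z_p(1)),\qquad
\hH=\varprojlim_{\varpi_*}T_r^*.
\]
Poincar\'e duality pairs $T_r$ and $T_r^*$ perfectly into $\Z_p(1)$. The element
$[a]\in\Lambda$ acts on $\hH$ by $\dm a_*$.

Normalise the Weil pairing on the Tate curve by
$\dm{q^{1/p^r},\zeta_r}=\zeta_r$. We use two charts
$\Spec W[\zeta_r][[q]][1/p]\to X_r$, both with $P_M=\zeta_M$:
\[
\infty:\ (\Tate(q),\zeta_r),\qquad\qquad 0:\ (\Tate(q^{p^r}),q).
\]
The Atkin--Lehner automorphism $w(E,P_M,P)=(E/\Z P,p^{-r}P_M,Q)$, where
$\dm{Q,P}=\zeta_r$, is defined over $K_r$. It carries the chart $\infty$ to the
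chart $0$, and $w^*e^*=ew^*$.

The Hodge--Tate map $H^1(-,\Z_p(1))\to H^0(-,\Omega^1)$ is defined functorially
for smooth rigid curves over $\Cp$, and sends the Kummer class of a unit $u$ to
$du/u$ (\cite{Co84}, \cite[\S3.3]{Sc13}). For $x\in T_r$, let $f_x\,dq/q$ be the
expansion of its image in the chart $\infty$. For $\gamma\in T_r^*$, let
$g_\gamma\,dq/q$ be the expansion of its image in the chart $0$. Then
\begin{equation}\label{eq:func}
f_{Ux}=Uf_x,\qquad f_{\varpi^*x}=f_x,\qquad g_\gamma=f_{w^*\gamma},\qquad
g_{\varpi_*\gamma}=U\sum_a g_{\dm a^*\gamma}.
\end{equation}
In the last formula $\gamma\in T_{r+1}^*$ and $a$ runs over
$\ker(\Gamma_{r+1}\to\Gamma_r)$. It holds because the points above
$(\Tate(q^{p^r}),q)$ are the $\dm a(\Tate(t^{p^{r+1}}),t)$ with $t^p=q$.

\begin{theorem}[Hida, Mazur--Wiles, Ohta]\label{thm:ohta}
\hfill
\begin{enumerate}
\item[(a)] There is a $G_{\Q_p}$-equivariant exact sequence
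$0\to\hH^+\to\hH\to\hH^-\to0$ of finite projective $\Lambda$-modules, whose base
change to $\Z_p[\Gamma_r]$ is a sequence $0\to T_r^{*+}\to T_r^*\to T_r^{*-}\to0$.
The group $G_K$ acts trivially on $\hH^-$, and by $\varepsilon\cdot[\varepsilon]$
on $\hH^+$.
\item[(b)] The annihilator $T_r^+\subset T_r$ of $T_r^{*+}$ equals
$w^*T_r^{*+}$. With $T_r^-=T_r/T_r^+$, the map $x\mapsto f_x$ identifies
$T_r^-\otimes W$ with the ordinary cusp forms of weight two on $X_r$ whose
$q$-expansion lies in $W[[q]]$.
\item[(c)] The map
$\hgamma\mapsto \hG_{\hgamma}=\lim_r\sum_{a\in\Gamma_r}U^rg_{\dm a^*\gamma_r}[a]$
identifies $\hH^-\hot W$ with the ordinary $\Lambda$-adic cusp forms of tame
level $M$ with coefficients in $\Lambda\hot W$.
\end{enumerate}
\end{theorem}

See \cite{Hi86,Oh95,Oh00}, and the accounts in \cite[\S1.7]{FK24} and
\cite[\S7]{KLZ17}. These sources use the Atkin--Lehner involution of level
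$Mp^r$, which differs from $w$ by an automorphism changing the tame level
structure. They assume $p\ge5$. In \cite{DR22} this theory is taken as given for
every odd $p$ in order to define the terms of the reciprocity law, and we do the
same. No other step below treats $p=3$ differently.

\subsection{Families of Dieudonn\'e modules}\label{sec:periods}
By duality,
\[
\hA:=\hH^+(-1)=\varprojlim_r\Hom(T_r^-,\Z_p),
\]
and $G_K$ acts on $\hA$ by $[\varepsilon]$. By \eqref{eq:func}, the $n$-th
Fourier coefficient $x\mapsto a_n(f_x)$ defines an element $\ha_n\in\hA\hot W$.
By Theorem \ref{thm:ohta}(b), the $W$-span of the $\ha_n$ is dense.

For a Hida family $\hf$ of tame level dividing $M$, write $\chi_f$ for its tame
character, $\Lambda_\hf$ for its coefficient ring and $\cQ_\hf$ for the fraction
field. Its weight character $\nu_f:\Gamma\to\Lambda_\hf^\times$ specialises to
$a\mapsto a^{k-2}$ at crystalline points of weight $k$. A \emph{test vector}
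$\htf$ is an ordinary $\Lambda_\hf$-adic cusp form of tame level $M$ with the
eigenvalues of $\hf$ for $U$ and for the good Hecke operators. It determines a
$\cQ_\hf$-valued linear functional $\htf^\vee$ on ordinary $\Lambda_\hf$-adic cusp
forms, which extracts a component along the conjugate family
\cite[Lemma 2.19]{DR14}. Like any such functional, $\htf^\vee$ is a finite sum
$\sum c_na_n$ with $c_n\in\cQ_\hf$. Define
\[
\eta_{\htf}=\sum c_n\ha_n\in(\hA\hot W)\otimes_\Lambda\cQ_\hf,\qquad
\omega_{\htf}\in(\hH^-\hot W)\otimes_\Lambda\Lambda_\hf
\ \text{ by }\ \hG_{\omega_{\htf}}=\htf .
\]
Thus $\eta_{\htf}$ is Ohta's isomorphism followed by $\htf^\vee$. These are the
periods of \cite[\S10.1]{KLZ17}, with scalars extended to $W$. As in
\cite[Proposition 1.5]{DR22}, they are normalised without the tame
pseudo-eigenvalue. There they carry the name of the conjugate family.

\subsection{Coleman power series and differentials}
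For a $G_K$-module $N$, finite and free over $\Z_p$, Shapiro's lemma gives
\[
\HIw(N):=\varprojlim_r H^1(K_r,N)=H^1(K,\Lambda\hot N),
\]
where $G_K$ acts on $\Lambda$ by $[\varepsilon]$. This functor is left exact,
since $\Lambda\hot N$ has no invariants.

For $L/K$ finite, let $\Omega_L$ be the module of differentials of $\cO_L/W$ with
logarithmic poles. It receives $\dlog:L^\times\to\Omega_L$. It is cyclic, and is
killed by $p$ times the different of $L/K$. If $L\supset K_r$, the annihilator of
$\dlog\zeta_r$ is generated by $p^r/(\zeta_1-1)$ \cite[Th\'eor\`eme 1]{Fo82}.

Coleman \cite{Co79} attaches to $z=(z_r)\in\HIw(\Z_p(1))$ a series $\Phi_z$,
depending continuously on $z$, with $(\varphi^{-r}\Phi_z)(\zeta_r)=z_r$ for all
$r$. It is a $\Z_p$-power of $Y-1$ times a principal unit of $W[[Y-1]]$, and
satisfies $\prod_{\rho^p=1}\Phi_z(\rho Y)=(\varphi\Phi_z)(Y^p)$. Put
\[
\lambda_z=Y\Phi_z'/\Phi_z\in (Y-1)^{-1}W[[Y-1]],\qquad
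(\psi\lambda)(Y^p)=\frac1p\sum_{\rho^p=1}\lambda(\rho Y).
\]
Differentiating gives
\begin{equation}\label{eq:col}
\psi\lambda_z=\varphi\lambda_z,\qquad
p\dlog z_r=p(\varphi^{-r}\lambda_z)(\zeta_r)\cdot\dlog\zeta_r .
\end{equation}
If $\lambda_z=0$, then $\Phi_z$ is a constant $b\in1+pW$ with $b^p=\varphi(b)$,
so $z$ is trivial.

\begin{lemma}\label{lem:sen}
Let $N$ be as above, and let $L_r$ be the extension of $K_r$ cut out by $N/p^r$.
There is a constant $c$, independent of $r$, such that any $b\in\cO_{K_r}$ with
$b\dlog\zeta_r\in p^r\Omega_{L_r}$ is divisible by $p^{r-c}$.
\end{lemma}

\begin{proof}
Apply to $N\oplus\Z_p(1)$ Sen's theorem \cite{Se72}, which says that the upper
ramification filtration and the Lie filtration of a $p$-adic Lie extension agree
up to a bounded shift. It shows that the upper breaks of $L_r/K$ are at most
$r+O(1)$. Hence so is the valuation of the different, and a bounded power of $p$
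kills $p^r\Omega_{L_r}$. Now use the annihilator of $\dlog\zeta_r$.
\end{proof}

\section{Generalised Kato classes}\label{sec:GKC}

This section rederives the construction of \cite[\S2]{DR22} in the form we need.

\subsection{A compatible collection of cycles}
Put $I=\Gamma^3$ and $I_r=\Gamma_r^3$. For $a=(a_1,a_2,a_3)$, write
$a^\sharp=(a_2a_3,a_1a_3,a_1a_2)$. For $d\in I_r$, let $Z_r[d]$ be the smooth
projective curve over $\Q(\zeta_r)$ classifying $(E,P_M)$ together with points
$P_1,P_2,P_3$ of order $p^r$ such that
\[
\dm{P_2,P_3}=\zeta_r^{d_1},\qquad\dm{P_3,P_1}=\zeta_r^{d_2},\qquad
\dm{P_1,P_2}=\zeta_r^{d_3}.
\]
Any two of the points form a basis of $E[p^r]$ and determine the third. The three
projections $\pr_i:Z_r[d]\to X_r$ define a cycle $\Delta_r[d]$ on $X_r^3$. For
$a\in\Gamma_r^3$ and $\sigma\in G_\Q$,
\begin{equation}\label{eq:rel}
\dm a_*\Delta_r[d]=\Delta_r[a^\sharp d],\quad
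\sigma\Delta_r[d]=\Delta_r[\varepsilon(\sigma)d],\quad
\varpi^*\Delta_r[d]=\sum_{d'\mapsto d}\Delta_{r+1}[d'].
\end{equation}
The first two relations express the bilinearity and Galois equivariance of the
Weil pairing. The third holds because $\varpi$ is \'etale away from the cusps,
and a triple of level $r+1$ lies over $Z_r[d]$ exactly when its invariant $d'$
lifts $d$.

\subsection{Galois cohomology classes}
Apply $e^{\otimes3}$ to the class of $\Delta_r[d]$ in
$H^4(X^3_{r,\Q(\zeta_r)},\Z_p(2))$. Since $e$ kills $H^0(\bar X_r)$ and
$H^2(\bar X_r)$, the Hochschild--Serre spectral sequence turns the result into
an Abel--Jacobi class
\[
\kappa_r[d]\in H^1(\Q(\zeta_r),T_r^{\otimes3}(-1)).
\]
We abbreviate $\kappa_r=\kappa_r[1,1,1]$. For the same reason, if
$L\supset\Q(\zeta_r)$ is a field and $\mu=\mu_{p^m}$, then
\begin{equation}\label{eq:HS}
e^*H^1(X_{r,L},\mu)=(T_r^*/p^m)^{G_L},\qquad
eH^2(X_{r,L},\mu^{\otimes2})=H^1(L,T_r(1)/p^m).
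\end{equation}
The second identification sends $z\cup x$ to $z\otimes x$ for $z\in H^1(L,\mu)$
and $x\in eH^1(X_{r,L},\mu)$. Suppose that $\gamma_2,\gamma_3\in T_r^*$ are fixed
by $G_L$ modulo $p^m$, and view them as classes on $X_{r,L}$ by \eqref{eq:HS}. By
the projection formula and the adjointness of $e$ and $e^*$, the contraction of
$\kappa_r$ with $\gamma_2\otimes\gamma_3$ is
\begin{equation}\label{eq:contract}
\kappa_r(\gamma_2,\gamma_3)=e\,\pr_{1*}(\pr_2^*\gamma_2\cup\pr_3^*\gamma_3).
\end{equation}
The overall sign of the Abel--Jacobi map is a matter of convention, which we fix
by this formula.

\subsection{$\Lambda$-adic cohomology classes}
Let $\Lambda^{\otimes3}=\Z_p[[\Gamma^3]]$ act on $\Z_p[[I]]$ through
$a\mapsto a^\sharp$, and let $G_\Q$ act on it by
$[\varepsilon,\varepsilon,\varepsilon]$. Set
\[
\hV=\Hom_{\Lambda^{\otimes3}}\big(\hH\hot\hH\hot\hH,\ \Z_p[[I]](2)\big)
=\varprojlim_r \hV_r .
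\]
Here $\hV_r$ is the module of $\Gamma_r^3$-invariants in
$T_r^{\otimes3}(-1)\otimes\Z_p[I_r]$, and the equality follows from Theorem
\ref{thm:ohta}(a).

\begin{lemma}
There is a unique $\hkappa\in H^1(\Q,\hV)$ whose image in
$H^1(\Q(\zeta_r),\hV_r)$ is $\sum_d\kappa_r[d]\otimes[d]$ for every $r$.
\end{lemma}

\begin{proof}
The sum is invariant under $\Gamma_r^3$ by the first relation in \eqref{eq:rel}.
This group acts on $I_r$ with stabilisers $\{\pm1\}$, of order prime to $p$, so
the sum is a class with values in $\hV_r$. It is Galois invariant by the second
relation. Now $T_r^{\otimes3}(-1)$ is pure of weight $-1$, so its torsion-free
subquotients have no invariants over any number field. The class therefore
descends uniquely to $\Q$. For the same reason, restriction to
$\Q(\zeta_{r+1})$ and the map $\varpi^*$ are injective on $H^1$; note that
$\varpi^*$ has torsion-free cokernel, being dual to the surjection $\varpi_*$.
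The third relation then shows that the classes are compatible as $r$ varies.
\end{proof}

Let $\hV^+\subset\hV$ consist of the maps that kill every tensor having at least
two factors in $\hH^+$. Restriction gives a $G_{\Q_p}$-equivariant projection
\begin{equation}\label{eq:proj}
\hV^+\longrightarrow
\Hom_{\Lambda^{\otimes3}}\big(\hA\hot\hH^-\hot\hH^-,\ \Z_p[[I]](1)\big).
\end{equation}

Now let $\hf,\hg,\hh$ be Hida families of tame levels dividing $M$ with
$\chi_f\chi_g\chi_h=1$, and put
$\Lfgh=\Lambda_\hf\hot\Lambda_\hg\hot\Lambda_\hh$. Since $\nu_f\nu_g\nu_h$ is
even, we can choose characters $\theta_i:\Gamma\to\Lfgh^\times$ with
\[
\theta_2\theta_3=\nu_f,\qquad\theta_1\theta_3=\nu_g,\qquad\theta_1\theta_2=\nu_h.
\]
Push $\hkappa$ forward along
$\theta:[d]\mapsto\theta_1(d_1)\theta_2(d_2)\theta_3(d_3)$. The
$(\hf,\hg,\hh)$-isotypic quotient of $\hV\otimes_\theta\Lfgh$ is the self-dual
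representation $\hV^\dag_{\hf\hg\hh}(M)$, and the image of $\hkappa$ there is
$\hkappa(\hf,\hg,\hh)$. The periods factor through this quotient, so it makes no
difference whether we pass to it.

\begin{remark}\label{rem:norm}
The class of \cite[Definition 5.2]{DR22} is the case in which the $\nu$'s and
$\theta_i$'s are trivial on $\mu_{p-1}$. There the cycles are made
null-homologous by an auxiliary Hecke operator, whose eigenvalue is then divided
out. On the isotypic quotient this agrees with applying $e^{\otimes3}$. The class
also carries there a scalar $p^3/(p-1)^3$, which serves to offset degrees when it
is matched with the periods through the curves of level $Mp$ and $M$. We pair the
class with $\hH$ directly, and use no scalar. Residual irreducibility, assumed in
\cite{DR22}, plays no role below.
\end{remark}

\section{Restriction to the Tate curve}\label{sec:tate}

Fix $r$, a finite extension $L/K_r$ and $\mu=\mu_{p^m}$. Let $R=\cO_L[[q]][1/p]$,
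let $F$ be its fraction field, and put $\bar R=R\otimes_L\bar L$. Denote by $\cN$
the operator on $H^*(F,\mu^{\otimes j})$ which substitutes $q^{1/p}$ for $q$ and
then corestricts from $F(q^{1/p})$ to $F$. The correspondence $U$ sends
$(\Tate(q),\zeta_r)$ to the $p$ conjugates of $(\Tate(q^{1/p}),\zeta_r)$. So, in
the chart $\infty$,
\begin{equation}\label{eq:UN}
(U\xi)|_F=\cN(\xi|_F)\qquad\text{for }\xi\in H^*(X_{r,L},\mu^{\otimes j}).
\end{equation}

\begin{lemma}\label{lem:kummer}
Let $x\in T_r$.
\begin{enumerate}
\item[(a)] There is a unique $u_x\in1+qW[[q]]$ with $\partial u_x=f_x$. In the
chart $\infty$, the restriction of $x$ to $\bar R$ is the Kummer class of $u_x$.
\item[(b)] If $G_L$ fixes $x$ modulo $p^m$, the corresponding class in
$eH^1(X_{r,L},\mu)$ restricts to the Kummer class of $u_x$ in $H^1(R,\mu)$.
\item[(c)] $Uf_x=\varphi f_x$.
\end{enumerate}
The same holds for $\gamma\in T_r^*$ in the chart $0$, with $e^*$, $g_\gamma$
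and $u_\gamma:=u_{w^*\gamma}$.
\end{lemma}

\begin{proof}
The ring $R$ is principal, with unit group $L^\times\times(1+q\cO_L[[q]])$. Hence
\[
H^1(R,\mu)=L^\times/p^m\times(1+q\cO_L[[q]])/p^m .
\]
The second factor injects into $(1+q\cO_{\Cp}[[q]])/p^m$, because $p^m$-th roots
with constant term $1$ are unique. Letting $L$ grow, we see that
$H^1(\bar R,\mu)$ injects there too. The group $1+q\cO_{\Cp}[[q]]$ is
$p$-adically complete, so $x$ determines an element $u_x$ of it. On any closed
disc $|q|\le\rho<1$, the class $x$ is the Kummer class of $u_x$. Thus
$\partial u_x=f_x$. Since $f_x\in W[[q]]$, the coefficients of $u_x$ lie in
$K\cap\cO_{\Cp}=W$. This proves (a).

For (b), it remains to show that the component in $L^\times/p^m$ is trivial. By
\eqref{eq:UN}, $U$ raises this component to the $p$-th power, so $e$ kills it.

For (c), write $f_x=\sum c_nq^n$. Dwork's congruences for the logarithmic
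derivative of an element of $1+qW[[q]]$ read $c_{pn}\equiv\varphi(c_n)\pmod{pn}$.
Replace $n$ by $np^{j!}$, and use $U^{j!}f_x\to f_x$.

The last assertion follows by applying $w$.
\end{proof}

Write $\{u,v\}$ for a Steinberg symbol, and also for its image in
$H^2(F,\mu^{\otimes2})$. The Merkurjev--Suslin theorem \cite{MS82} says that
$K_2(F)/p^m\to H^2(F,\mu^{\otimes2})$ is an isomorphism. For the general
properties of $K_2$ and its transfer, see \cite{We13}.

\begin{lemma}\label{lem:symbol}
Let $u,u',v_i\in1+qW[[q]]$ and $z_i\in L^\times$. Suppose that
\[
\sum_i\{z_i,v_i\}=\cN^k\{u(\zeta_rq),u'(q)\}\quad\text{in }H^2(F,\mu^{\otimes2}).
\]
Then
\[
\sum_i\partial v_i\cdot\dlog z_i
=U^k\big((\partial u)(\zeta_rq)\,(\partial u')(q)\big)\cdot\dlog\zeta_r
\quad\text{in }(\Omega_L/p^m)[[q]].
\]
\end{lemma}

\begin{proof}
Let $\cO\subset F$ be the localisation of $\cO_L[[q]]$ at a uniformiser of $L$.
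The rule $\{a,b\}\mapsto\dlog a\wedge\dlog b$ maps $K_2(F)$ to the logarithmic
$2$-forms on this discrete valuation ring. Differentiating separately the
coefficients and the variable maps these forms to $(\Omega_L\otimes\cO)\wedge dq$.
By Merkurjev--Suslin we obtain a homomorphism
\[
\delta:H^2(F,\mu^{\otimes2})\longrightarrow(\Omega_L/p^m\otimes\cO)\wedge dq .
\]
The target contains $(\Omega_L/p^m)[[q]]\wedge dq$, and
$\delta\{z_i,v_i\}=\partial v_i\dlog z_i\wedge\dlog q$.

To evaluate $\delta$ on the norm, we make $\zeta_r$ a variable. Let
$B=W[[Y-1,q]]$ and $B'=B[t]$, where $t^{p^k}=q$. Let $\beta\in K_2(B)$ be the
transfer of $\{u(Yt),u'(t)\}\in K_2(B')$. As $B$ is local, $\beta$ is a sum of
symbols of units. As $B'$ is free over $B$, the transfer commutes with base
change. Over the fraction field of $B'[\zeta_k]$, the element $\beta$ therefore
becomes the sum of the symbols $\{u(Y\rho t),u'(\rho t)\}$ with $\rho^{p^k}=1$.
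In the torsion-free module $B\,dY\wedge dq$, this gives
\begin{align*}
\dlog\beta&=\sum_\rho(\partial u)(Y\rho t)\,(\partial u')(\rho t)\,
\dlog Y\wedge\dlog t\\
&=U^k\big((\partial u)(Yq)\,(\partial u')(q)\big)\dlog Y\wedge\dlog q .
\end{align*}
Under the base change $B\to F$ given by $Y=\zeta_r$, the element $\beta$ maps to
$\cN^k\{u(\zeta_rq),u'(q)\}$, since transfer corresponds to corestriction. So
$\delta$ of this class is the value of $\dlog\beta$ at $Y=\zeta_r$.
\end{proof}

Suppose that $G_L$ fixes $\gamma_2,\gamma_3\in T_r^*$ modulo $p^m$, and put
$\gamma_2'=\dm{-1}^*\gamma_2$. The group $G_L$ acts trivially on $T_r^-$. So each
$\ell\in\Hom(T_r^-,\Z_p)$ maps $\kappa_r(\gamma_2,\gamma_3)$ to an element
\[
z(\ell)\in H^1(L,\mu)=L^\times/p^m.
\]
Extend $\ell\mapsto\dlog z(\ell)$ by $W$-linearity.

\begin{proposition}\label{prop:key}
In $(\Omega_L/p^m)[[q]]$,
\[
\sum_n\dlog z(\ha_n)\,q^n
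=U^re\big(g_{\gamma_2'}(\zeta_rq)\,g_{\gamma_3}(q)\big)\cdot\dlog\zeta_r .
\]
\end{proposition}

\begin{proof}
Let $\xi=\pr_{1*}(\pr_2^*\gamma_2\cup\pr_3^*\gamma_3)$, so that
$\kappa_r(\gamma_2,\gamma_3)=e\xi$ by \eqref{eq:contract}. We restrict $e\xi$ to
the chart $\infty$ in two ways.

The fibre of $\pr_1:Z_r[1,1,1]\to X_r$ over $F$ is $\Spec F(t)$, where
$t^{p^r}=q$ and
\[
(P_1,P_2,P_3)=(\zeta_r,\ (\zeta_rt)^{-1},\ t).
\]
There $\pr_3$ is the chart $0$ with parameter $t$, and $\dm{-1}\circ\pr_2$ is the
chart $0$ with parameter $\zeta_rt$. By Lemma \ref{lem:kummer}(b), the cup
product restricts to $\{u_{\gamma_2'}(\zeta_rt),u_{\gamma_3}(t)\}$. For large $j$
we have $e\xi=U^{j!}\xi$. Hence, by \eqref{eq:UN},
\begin{equation}\label{eq:one}
(e\xi)|_F=\cN^{\,j!+r}\{u_{\gamma_2'}(\zeta_rq),u_{\gamma_3}(q)\}.
\end{equation}

On the other hand, choose $x_i\in T_r$ lifting a basis of $T_r^-$, and let
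$\ell_i$ be the dual basis. Since $u_x=1$ for $x\in T_r^+$, Lemma
\ref{lem:kummer}(a) shows that restriction to $\bar R$ factors through $T_r^-$.
The two classes $(e\xi)|_R$ and $\sum_iz(\ell_i)\cup u_{x_i}$ vanish over
$\bar R$. By functoriality of the Hochschild--Serre spectral sequence, both have
image $\sum_i z(\ell_i)\otimes u_{x_i}$ in $H^1(L,H^1(\bar R,\mu^{\otimes2}))$.
As $L$ has cohomological dimension one, they are equal. Thus
\begin{equation}\label{eq:two}
(e\xi)|_F=\sum_i\{z(\ell_i),u_{x_i}\}.
\end{equation}
Apply Lemma \ref{lem:symbol} to \eqref{eq:one} and \eqref{eq:two}, note that
$\sum_if_{x_i}\dlog z(\ell_i)=\sum_n\dlog z(\ha_n)q^n$, and let $j\to\infty$.
\end{proof}

\section{Triple product $p$-adic $L$-functions and the reciprocity law}
\label{sec:rec}

Put $\Theta(x)=x\,\theta_1(x)$. This character of $\Gamma$ interpolates
$x^{(k_2+k_3-k_1)/2}$, where $(k_1,k_2,k_3)$ are the weights. For test vectors
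$(\htf,\htg,\hth)$, the $p$-adic $L$-function of \cite[Definition 4.4]{DR14} is
\begin{equation}\label{eq:Lp}
\Lp^f(\htf,\htg,\hth)=\htf^\vee\big(e(d^\bullet\htg^{[p]}\times\hth)\big),\qquad
d^\bullet\htg^{[p]}=\sum_{p\nmid n}\Theta(n)^{-1}a_n(\htg)q^n .
\end{equation}

\subsection{The Coleman series of the diagonal class}
Let $N_s=\Hom(T_s^*\otimes T_s^*,\Z_p(1))$. For $r\ge s$, define a
Galois-equivariant map $\iota:T_s^*\to T_r^*$ by
$\iota\gamma=\sum_a\dm a^*\tilde\gamma$. Here $\tilde\gamma$ is any lift of
$\gamma$, and $a$ runs over $\ker(\Gamma_r\to\Gamma_s)$. By \eqref{eq:func} and
Lemma \ref{lem:kummer}(c),
\begin{equation}\label{eq:G}
G_\gamma:=U^sg_\gamma=\varphi^rg_{\iota\gamma},\qquad UG_\gamma=\varphi G_\gamma .
\end{equation}
Moreover $G_\gamma=0$ for $\gamma\in T_s^{*+}$.

Every $d\in I$ is uniquely of the form
\begin{equation}\label{eq:coord}
d=(b,1,1)\cdot(1,a_2,a_3)^\sharp,\qquad\text{and then}\quad
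\theta(d)=\theta_1(b)\,\nu_g(a_2)\,\nu_h(a_3).
\end{equation}
This decomposes $\Z_p[[I]]$ as $\Lambda\hot\Lambda^{\otimes2}$. Let $\ell\in\hA$.
The group $G_K$ acts on $\ell$ by $[\varepsilon]$, and
$(\varepsilon,\varepsilon,\varepsilon)/(\varepsilon,1,1)^\sharp=(\varepsilon,1,1)$.
So evaluation at $\ell$ in the first variable is a $G_K$-equivariant map
\[
\hV\longrightarrow
\Lambda\hot\Hom_{\Lambda^{\otimes2}}(\hH\hot\hH,\Lambda^{\otimes2}(1))
=\varprojlim_s\Lambda\hot N_s .
\]
The equality takes the coefficient of the identity of $\Gamma_s^2$. The map sends
$\hkappa$ to classes $\hy_s(\ell)\in\HIw(N_s)$. By the first relation in
\eqref{eq:rel}, the component of $\hy_s(\ell)$ over $K_r$ is the image of
$\kappa_r$ under contraction with $\ell_r\otimes\iota(\cdot)\otimes\iota(\cdot)$.

Filter $N_s=N_s^0\supset N_s^1\supset N_s^2$, where $N_s^1$ consists of the maps
killing $T_s^{*+}\otimes T_s^{*+}$, and
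$N_s^2=\Hom(T_s^{*-}\otimes T_s^{*-},\Z_p(1))$.

\begin{proposition}\label{prop:coleman}
For every $\ell\in\hA$, the class $\hy_s(\ell)$ lies in $\HIw(N_s^2)$. For
$\gamma_2,\gamma_3\in T_s^{*-}$, let $z(\ell)\in\HIw(\Z_p(1))$ be its value at
$\gamma_2\otimes\gamma_3$, and extend $\lambda(\ell)=\lambda_{z(\ell)}$ linearly
to $\hA\hot W$. Then
\begin{equation}\label{eq:main}
\sum_n\lambda(\ha_n)\,q^n=e\big(G_{\gamma_2'}(Yq)\,G_{\gamma_3}(q)\big).
\end{equation}
\end{proposition}

The right side converges. Indeed, modulo $(p^m,Y^{p^m}-1)$ the series
$G_{\gamma_2'}(Yq)$ is a combination of restrictions of $G_{\gamma_2'}$ to
arithmetic progressions modulo $p^m$, and these are $p$-adic modular forms.

\begin{proof}
Suppose that $\hy_s(\ell)\in\HIw(N_s^i)$ for all $\ell$, as is the case for
$i=0$. Take $\gamma_2,\gamma_3\in T_s^*$, of which at least $2-i$ lie in
$T_s^{*+}$. Evaluation at $\gamma_2\otimes\gamma_3$ is a $G_{K_s}$-equivariant
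map $N_s^i\to\Z_p(i-1)$. Twisting by $(\zeta_r)^{\otimes(2-i)}$, we obtain from
$\hy_s(\ell)$ a class $z(\ell)\in\HIw(\Z_p(1))$, and a series
$\lambda(\ell)=\lambda_{z(\ell)}$.

The map $\hy_s$ is $\Lambda$-linear, for an action on $\HIw(N_s^i)$ under which
$1+p^r\Z_p$ acts trivially on the component over $K_r$ when $r\ge s$. So
$z(\ell)_r$ depends only on $\ell_r$. Hence $\lambda$ is continuous and extends
to $\hA\hot W$.

We claim that \eqref{eq:main} holds for each $i$. This suffices. For $i=2$ it is
the assertion. For $i<2$ the right side is zero, so $\lambda$ vanishes on the
$\ha_n$, whose span is dense. Thus $z(\ell)$ is trivial for all $\ell$. Suitable
choices of $\gamma_2\otimes\gamma_3$ identify $N_s^i/N_s^{i+1}$ with a sum of
copies of $\Z_p(i-1)$, so $\hy_s(\ell)\in\HIw(N_s^{i+1})$ and we may continue.

To prove the claim, let $D(Y,q)$ be the difference of the two sides of
\eqref{eq:main}. It has three properties.

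\smallskip
(i) $U^{j!}D\to D$ coefficientwise. This is because $\ha_{np^{j!}}\to\ha_n$.

\smallskip
(ii) $U\psi D=\varphi D$. For the left side of \eqref{eq:main}, \eqref{eq:col}
gives $\varphi(\lambda(\ell))=\psi\lambda(\varphi\ell)$ on $\hA\hot W$, and
$\varphi\ha_n=\ha_{pn}$ by Lemma \ref{lem:kummer}(c). For the right side, use
\eqref{eq:G} and the identity
$U\psi\big(G(Yq)G'(q)\big)=(UG)(Yq)\,(UG')(q)$.

\smallskip
(iii) $(U^rD)(\zeta_r,q)\equiv0\pmod{p^{r-c}}$ for all $r\ge s$, with $c$
independent of $r$. To see this, let $L=L_r$ be the extension of $K_r$ cut out by
$T_s^*/p^r$, and take $m=r$. Then $G_L$ fixes $\iota\gamma_2$ and $\iota\gamma_3$
modulo $p^r$, and the image of $z(\ell)_r$ in $L^\times/p^r$ is the element which
Proposition \ref{prop:key} attaches to $\ell_r,\iota\gamma_2,\iota\gamma_3$.
Multiply the identity of that proposition by $p$. By \eqref{eq:col} and
$\varphi^r\ha_n=\ha_{np^r}$, its left side becomes
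\[
p\sum_n\big(\varphi^{-r}\lambda(\ha_{np^r})\big)(\zeta_r)\,q^n\cdot\dlog\zeta_r .
\]
By \eqref{eq:G}, its right side becomes
\[
p\,\varphi^{-r}U^re\big(G_{\gamma_2'}(\zeta_rq)\,G_{\gamma_3}(q)\big)
\cdot\dlog\zeta_r .
\]
So $p(\varphi^{-r}U^rD)(\zeta_r,q)\cdot\dlog\zeta_r$ vanishes in
$(\Omega_L/p^r)[[q]]$. Since $s$ is fixed, Lemma \ref{lem:sen} gives (iii).

\smallskip
Now fix $k\ge1$ and let $r\ge\max(k,s)$. The normalised trace
$p^{k-r}\mathrm{Tr}_{K_r/K_k}$ preserves integrality, and it sends
$\lambda(\zeta_r)$ to $(\psi^{r-k}\lambda)(\zeta_k)$ for any series $\lambda$.
Applying it to (iii) and using (ii), we find
\[
\varphi^{r-k}(U^kD)(\zeta_k,q)\equiv0\pmod{p^{r-c}} .
\]
Remove $\varphi^{r-k}$ and let $r\to\infty$. This gives $(U^kD)(\zeta_k,q)=0$,
and then $D(\zeta_k,q)=0$ by (i). Each coefficient of $D$ lies in
$(Y-1)^{-1}W[[Y-1]]$ and vanishes at every $\zeta_k$, so $D=0$.
\end{proof}

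\begin{cor}\label{cor:bal}
The restriction of $\hkappa$ to $G_{\Q_p}$ comes from a unique class in
$H^1(\Q_p,\hV^+)$.
\end{cor}

\begin{proof}
The module $Q=\hV/\hV^+$ has a submodule $Q_1\oplus Q_2\oplus Q_3$ with quotient
$Q_0$. Here $Q_0$ is dual to $\hH^+\hot\hH^+\hot\hH^+$, and $Q_i$ is dual to the
product with $\hH^-$ in place $i$ and $\hH^+$ in the other two. Each piece is
projective over $\Z_p[[I]]$, and $G_K$ acts on it by a Tate twist times an
$I$-valued character of infinite order. So none has $G_K$-invariants. This gives
uniqueness, and by inflation--restriction it suffices to show that $\hkappa$
vanishes in $H^1(K,Q)$.

Since $\hA$ is finite projective, evaluation at finitely many $\ell$ makes
$Q/Q_1$ a direct summand of a sum of copies of
$\varprojlim_s\Lambda\hot(N_s/N_s^2)$. By Proposition \ref{prop:coleman},
$\hkappa$ vanishes in $H^1(K,Q/Q_1)$. Its image in $H^1(K,Q)$ therefore lies in
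the summand $H^1(K,Q_1)$ of the subgroup $\bigoplus_{i=1}^3H^1(K,Q_i)$. The
cycles are symmetric under cyclic permutation of the factors, so the image also
lies in $H^1(K,Q_2)$. Hence it is zero.
\end{proof}

\subsection{Perrin-Riou's regulator}
Apply \eqref{eq:proj} and $\theta$ to the class of Corollary \ref{cor:bal}. We
obtain
\[
\hkappa_p^f(\hf,\hg,\hh)^-\in H^1(\Q_p,\hU(\Theta\circ\varepsilon)),
\]
where $\hU$ is an unramified representation with underlying module
$\Hom_{\Lambda^{\otimes3}}(\hA\hot\hH^-\hot\hH^-,\Lfgh)$. An element of its
Dieudonn\'e module $\mathbb D(\hU)=(\hU\hot W)^{G_{\Q_p}}$ is a trilinear form
with values in $\Lfgh\hot W$, and so can be paired with the periods of
\S\ref{sec:periods}.

The regulator $\cL:H^1(\Q_p,\hU(\Theta\circ\varepsilon))\to\mathbb D(\hU)$ is, by
construction, Coleman's map for $\Z_p(1)$, tensored with $\hU$ and pushed forward
along $\theta_1$ (\cite{PR94}, \cite[\S8.2]{KLZ17}). Explicitly, restrict a class
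to $G_K$ and evaluate it at $\ell\otimes\hgamma_2\otimes\hgamma_3$. Suppose that
the result is the image under $\theta_1$ of $z\in\HIw(\Z_p(1))\hot\Lfgh$, and that
$\lambda_z=\int Y^xd\mu_z(x)$ for a measure $\mu_z$ on $\Z_p$. Then the value of
the regulator at $\ell\otimes\hgamma_2\otimes\hgamma_3$ is
\begin{equation}\label{eq:reg}
\int_{\Z_p^\times}\Theta(x)^{-1}d\mu_z(x).
\end{equation}
This is the map which interpolates the Bloch--Kato logarithm and dual exponential
in \cite[Proposition 5.7]{DR22}. (The factorials printed there are off by one
from those of \cite[Theorem 8.2.8]{KLZ17}, whose normalisation we follow.) We
shall not need the interpolation formulas.

\begin{theorem}\label{thm:main}
For every triple $(\htf,\htg,\hth)$ of test vectors,
\[
\big\langle \cL(\hkappa_p^f(\hf,\hg,\hh)^-),\
\eta_{\htf}\otimes\omega_{\htg}\otimes\omega_{\hth}\big\rangle
=\nu_g(-1)\,\Lp^f(\htf,\htg,\hth).
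\]
In the setting of \cite{DR22} one has $\nu_g(-1)=1$, and this is the reciprocity
law stated in the introduction.
\end{theorem}

\begin{proof}
Let $\ell\in\hA$ and $\hgamma_2,\hgamma_3\in\hH^-$. By \eqref{eq:coord} and the
first relation in \eqref{eq:rel}, the value of $\hkappa_p^f(\hf,\hg,\hh)^-$ at
$\ell\otimes\hgamma_2\otimes\hgamma_3$ is the image under $\theta_1$ of
\[
z=(\nu_g\otimes\nu_h)\Big(\lim_s\sum_{a_2,a_3\in\Gamma_s}
\hy_s(\ell)\big(\dm{a_2}^*\gamma_{2,s}\otimes\dm{a_3}^*\gamma_{3,s}\big)\,
[a_2]\otimes[a_3]\Big).
\]
By Theorem \ref{thm:ohta}(c), $\hG_{\hgamma}=\lim_s\sum_aG_{\dm a^*\gamma_s}[a]$.
Sum \eqref{eq:main} over $a_2$ and $a_3$, and extend linearly to
$\hgamma_2=\omega_{\htg}$ and $\hgamma_3=\omega_{\hth}$. This shows that, for
$\ell=\ha_n$, the series $\lambda_z$ is the $n$-th Fourier coefficient of
\[
\nu_g(-1)\,e\big(\htg(Yq)\,\hth(q)\big)
=\nu_g(-1)\,e\Big(\sum_j a_j(\htg)\,Y^jq^j\cdot\hth(q)\Big).
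\]
In particular it has no pole. Since $Y^j$ is the Amice transform of the Dirac
measure at $j$, the integral \eqref{eq:reg} replaces $Y^j$ by $\Theta(j)^{-1}$ if
$p\nmid j$, and by $0$ otherwise. It is continuous, so it commutes with $e$. Hence
\[
\sum_n\big\langle\cL(\hkappa_p^f(\hf,\hg,\hh)^-),\
\ha_n\otimes\omega_{\htg}\otimes\omega_{\hth}\big\rangle\,q^n
=\nu_g(-1)\,e\big(d^\bullet\htg^{[p]}\times\hth\big).
\]
Apply $\htf^\vee=\sum c_na_n$ to this identity of $q$-expansions. The left side
becomes the pairing with $\eta_{\htf}\otimes\omega_{\htg}\otimes\omega_{\hth}$,
and the right side becomes $\nu_g(-1)\Lp^f(\htf,\htg,\hth)$ by \eqref{eq:Lp}.
\end{proof}

\end{document}
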